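# A unitary pairing of polarizations for every simply connected compact symmetric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furutani quantized the geodesic flow of $\mathbb HP^n$ by pairing the vertical polarization with a flow-invariant Kähler polarization of the punctured cotangent bundle. His pairing map is a Hilbert space isomorphism, but it is not unitary. We extend the isomorphism theorem to all simply connected compact symmetric spaces, of any rank. We then show that on every such space the invariant Kähler structure can be chosen so that the half-form pairing map is exactly unitary. In rank one we prove that this choice must depend on Planck's constant.

## 1. Introduction

A Kähler polarization on a dense open subset of $T^*X$ gives a Hilbert space of holomorphic half-forms. The Blattner–Kostant–Sternberg (BKS) pairing maps this space to $L^2(X)$. If the polarization is invariant under the normalized geodesic flow, the pairing quantizes that flow.

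**Known results.** Furutani [F, Theorem 3.2] proved that for $X=\mathbb HP^n$ the pairing map is an isomorphism intertwining the flow with $\exp(-it\sqrt{\Delta+(2n+1)^2})$. The corresponding results for spheres and for $\mathbb CP^n$ are due to Rawnsley [R] and to Furutani and Yoshizawa [FY]. None of these maps is unitary. Baba and Furutani [BF] treated the Cayley plane using a family of Fock norms, and whether their transform is an isomorphism depends on the norm. All these spaces have rank one.

Hall [Ha] proved that the pairing is a multiple of a unitary map for compact Lie groups. He used the adapted complex structure, which is not invariant under the flow. For general compact symmetric spaces, Baier, Ferreira, Hilgert, Mourão and Nunes [B+] study a coherent state transform to a mixed polarization. It becomes unitary only after representation-dependent factors are inserted. For noncompact symmetric spaces, the recent paper [F+] obtains unitarity by replacing the BKS pairing with a different transform.

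**What is new.** We pass from rank one to arbitrary rank, and from an isomorphism to a unitary operator. The symplectic form, the half-form norm and the BKS pairing are the standard ones, and no correction factors are inserted. In Furutani's case the complex manifold is also unchanged. Only its identification with the punctured cotangent bundle changes. To my knowledge, a flow-invariant Kähler structure with unitary pairing was not known even for spheres.

The complex manifold we use is the space of complex horospheres, whose role for compact symmetric spaces was developed by Gindikin [Gi]. Describing invariant Kähler structures by convex potentials is an idea taken from [Gu, KMN, B+].

## 2. Setting and results

### Notation

Let $X=U/K$ be a simply connected compact Riemannian symmetric space of dimension $d$ and rank $r\ge1$, with $U$ compact and simply connected and $K$ connected. Write $\mathfrak u=\mathfrak k\oplus i\mathfrak p$. Let $(\cdot,\cdot)$ be an invariant complex bilinear form on $\mathfrak u_{\mathbb C}$ that is positive on $i\mathfrak u$, makes $\mathfrak k$ orthogonal to $\mathfrak p$, and gives the metric on $\mathfrak p\cong i\mathfrak p=T_{eK}X$.

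Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, identified with its dual, and an open chamber $\mathfrak a_+$. Let $\Sigma^+$ be the positive restricted roots, $m_\alpha$ their multiplicities, and $\mathfrak n$ the sum of their root spaces. Put
$$M=Z_K(\mathfrak a),\qquad \rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad P(x)=\prod_{\alpha\in\Sigma^+}(x,\alpha)^{m_\alpha}.$$

Let $\Sigma_0^+=\{\beta\in\Sigma^+:2\beta\notin\Sigma^+\}$, with simple roots $\beta_1,\dots,\beta_r$. Write $x_\beta=(x,\beta)/(\beta,\beta)$ and $x_j=x_{\beta_j}$. In these coordinates $\mathfrak a_+=(0,\infty)^r$ and $\rho_j\ge\frac12$. Put $\Lambda=\mathbb Z_{\ge0}^r$ and $S=\rho+\Lambda$.

By the Cartan–Helgason theorem [He, Ch. V, §4], the irreducible representations with a nonzero $K$-fixed vector are those with highest weight $\lambda\in\Lambda$. They are also exactly those whose highest weight vector is fixed by $M$. Denote them by $V_\lambda$, with unit highest weight vector $v_\lambda$. Then $L^2(X)=\widehat\bigoplus_{\lambda\in\Lambda}E_\lambda$, where $E_\lambda$ consists of the right $K$-invariant matrix coefficients of $V_\lambda$. On $E_\lambda$,
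$$\Delta+(\rho,\rho)=(\lambda+\rho,\lambda+\rho).$$

The regular covectors form a dense open set
$$T^*_{\rm reg}X=U/M\times\mathfrak a_+,\qquad \theta=-i(x,u^{-1}du),\qquad\omega=d\theta,$$
where $\theta$ is the canonical one-form. In rank one this is the punctured cotangent bundle. For $H\in\mathfrak a$, the action variable $(x,H)$ generates the flow $R_{tH}(uM,x)=(ue^{itH}M,x)$. In rank one, with $H_0\in\mathfrak a_+$ of unit length, $R_{tH_0}$ is the normalized geodesic flow.

### Kähler structures

Let $\Xi=U_{\mathbb C}/(M_{\mathbb C}\exp\mathfrak n_{\mathbb C})$, with base point $\xi_0$. The decomposition $U_{\mathbb C}=U\exp(\mathfrak a+i\mathfrak m)\exp\mathfrak n_{\mathbb C}$ shows that $(uM,y)\mapsto ue^y\xi_0$ is a diffeomorphism $U/M\times\mathfrak a\to\Xi$.

For a smooth function $g$ with positive definite Hessian, put
$$D_g(s,x)=g(s)-g(x)-dg_x(s-x)\ge0,\qquad d\nu_g=\sqrt{\det g''(x)}\,dx.$$
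Neither depends on the choice of linear coordinates. Call such a function on $\mathfrak a_+$ **admissible** if $\nabla g:\mathfrak a_+\to\mathfrak a$ is onto and
$$\int_{\mathfrak a_+}e^{-kD_g(s,x)}\sqrt{P(x)}\,d\nu_g<\infty\qquad(s\in\mathfrak a_+,\ k>0).\tag{1}$$
Then
$$\Phi_g:T^*_{\rm reg}X\to\Xi,\qquad \Phi_g(uM,x)=ue^{\nabla g(x)}\xi_0,$$
is a diffeomorphism. Let $J_g$ be the pulled-back complex structure. We use $\Phi_g$ to identify the two manifolds.

We verify the following facts in §3.

- $(\omega,J_g)$ is Kähler and is invariant under $U$ and all $R_H$.
- $\Xi$ has an invariant holomorphic volume form $\Omega$, and $R_H^*\Omega=e^{2i(\rho,H)}\Omega$.
- For the prequantum connection $d-i\theta$, the polarized half-forms are $fe^{-\phi}\sqrt\Omega$, where $f\in\mathcal O(\Xi)$ and $\phi=(x,\nabla g)-g$.

### The pairing

Let $\varepsilon=|\omega^d|/((2\pi)^d d!)$ be the Liouville density. The half-form norm and the BKS map are defined by
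$$\|f\|_g^2=\int|f|^2e^{-2\phi}\big(|\Omega\wedge\overline\Omega|\,\varepsilon\big)^{1/2},$$
$$\langle T_gf,h\rangle_{L^2(X)}=\int fe^{-\phi}\,\bar h\,\big(|\Omega\wedge{\rm vol}_X|\,\varepsilon\big)^{1/2}.$$
Here $h$ and ${\rm vol}_X$ are pulled back to $T^*_{\rm reg}X$. The absolute values discard only constant phases.

Let $\mathcal H_g$ be the Hilbert space of holomorphic functions of finite norm. It is the orthogonal sum of the spaces
$$\mathcal P_\lambda=\{f_v:v\in V_\lambda\},\qquad f_v(\gamma\xi_0)=\langle\gamma v_\lambda,v\rangle.$$
The map $T_g$ sends $\mathcal P_\lambda$ onto $E_\lambda$ and multiplies norms there by a number $t_\lambda(g)>0$ (Proposition 2). We define $T_g$ on the algebraic sum and extend it by continuity when it is bounded.

The flows act on half-forms by $\widehat R_Hf=e^{i(\rho,H)}f\circ R_H$. Write $\widehat R_H=e^{i(\hat x,H)}$, so that $\hat x$ is the vector of quantized action variables. On $\mathcal P_\lambda$ it equals $\lambda+\rho$. Therefore
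$$T_g\,e^{-it\sqrt{(\hat x,\hat x)}}=e^{-it\sqrt{\Delta+(\rho,\rho)}}\,T_g.\tag{2}$$
In rank one, $e^{-it\sqrt{(\hat x,\hat x)}}=\widehat R_{-tH_0}$ is the action of the geodesic flow itself, and (2) is Furutani's commutative diagram. In higher rank it is the flows $R_H$ that preserve the polarization, and the geodesic Hamiltonian is quantized as a function of their generators.

### Results

For $p\in(0,\infty)^r$, define the **conical potential**
$$g_p(x)=\sum_jp_j(x_j\log x_j-x_j).$$
Fibre dilations are holomorphic for $J_{g_p}$. In rank one, $\Xi$ is the cone of highest weight vectors in $V_{\beta_1}$ and $\Phi_{g_p}(uM,x)=x_1^p\,uv_{\beta_1}$. Up to normalization, Rawnsley's structure is the case $p=1$. The structures of [F] and [BF] have $p=2$.

**Theorem A (unitarity).** *For every $X$ as above there is a real-analytic admissible $g$ such that $T_g:\mathcal H_g\to L^2(X)$ is unitary. It is $U$-equivariant and satisfies (2).*

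*More generally, fix $p$ and numbers $(b_\lambda)_{\lambda\in\Lambda}$ with $0<\inf b_\lambda\le\sup b_\lambda<\infty$. There is a real-analytic $\psi$ on $\mathfrak a$, with Hessian bounded between two positive constants, such that $g=g_p+\psi$ is admissible and $t_\lambda(g)=b_\lambda$ for all $\lambda$.*

**Theorem B (Furutani's theorem in every rank).** *For every $X$ and $p$, the potential $g_p$ is admissible and $T_{g_p}$ is a bounded isomorphism onto $L^2(X)$ satisfying (2). Moreover $t_\lambda(g_p)\to1$ as $\min_j\lambda_j\to\infty$. However, $T_{g_p}$ is never a multiple of a unitary operator.*

In particular, with the half-form norm and pairing above, the Cayley plane is not an exception.

So far Planck's constant has been $1$. By the substitution $x\mapsto x/\hbar$, replacing $\theta$ with $\theta/\hbar$ while keeping $J_g$ amounts to replacing $g$ with $g^\hbar(x)=g(\hbar x)/\hbar$. Thus Theorem A holds for each fixed $\hbar$. In rank one, no single potential works for all $\hbar$.

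**Theorem C (dependence on $\hbar$).** *Let $X$ have rank one and let $g$ be admissible. For all sufficiently small $\hbar>0$, the map $T_{g^\hbar}$ is not a multiple of a unitary operator.*

## 3. The geometry and the singular values

List the positive roots with multiplicity as $\alpha_1,\dots,\alpha_{d-r}$. Choose orthonormal bases $A_\ell$ of $\mathfrak k\ominus\mathfrak m$, for the form $-(\cdot,\cdot)$, and $B_\ell$ of $\mathfrak p\ominus\mathfrak a$, such that
$$[H,A_\ell]=(\alpha_\ell,H)B_\ell,\qquad[H,B_\ell]=(\alpha_\ell,H)A_\ell\qquad(H\in\mathfrak a).$$
Then $A_\ell+B_\ell\in\mathfrak n$. Write a tangent vector to $U/M$ at the base point as
$$Z=iq+\sum_\ell(a_\ell A_\ell+ib_\ell B_\ell),\qquad q\in\mathfrak a.$$
We regard $a_\ell$, $b_\ell$ and the orthonormal components $q^j$ as covectors. Let $du$ and $dk$ be the Riemannian measures on $U/M$ and $K/M$.

**Proposition 1.** *The three facts listed in §2 hold. With $y=\nabla g(x)$ and a suitable normalization of $\Omega$,*
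$$\|f\|_g^2=\pi^{-d/2}\int_{U/M}\int_{\mathfrak a_+}|f(ue^y\xi_0)|^2e^{2(\rho,y)-2\phi}\sqrt P\,d\nu_g\,du,\tag{3}$$
$$T_gf(uK)=(2\pi)^{-d/2}\int_{K/M}\int_{\mathfrak a_+}f(uke^y\xi_0)\,e^{(\rho,y)-\phi}\sqrt P\,d\nu_g\,dk.\tag{4}$$

*Proof.* Under $\Phi_g$, the actions of $U$ and $R_H$ become left and right translations, so they are holomorphic.

As an $M$-module, $T_{\xi_0}\Xi=\mathfrak u_{\mathbb C}/(\mathfrak m+\mathfrak n)_{\mathbb C}$ is isomorphic to $\mathfrak p_{\mathbb C}$. Since $K$ is connected, $M$ acts on it with determinant one. So does the unipotent group $\exp\mathfrak n_{\mathbb C}$. Hence $\Omega$ exists. The determinant of ${\rm Ad}(e^{-iH})$ on this quotient is $e^{2i(\rho,H)}$, which gives the formula for $R_H^*\Omega$.

By invariance it suffices to compute at $(eM,x)$. The differential of $\Phi_g$, followed by left translation by $e^{-y}$, is
$$dy+{\rm Ad}(e^{-y})Z\equiv dy+iq+\sum_\ell e^{(\alpha_\ell,y)}(a_\ell-ib_\ell)A_\ell\pmod{(\mathfrak m+\mathfrak n)_{\mathbb C}}.$$
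Thus $\zeta^j=dy^j+iq^j$ and $\chi_\ell=a_\ell-ib_\ell$ form a basis of the $(1,0)$-covectors, and we may normalize
$$\Omega=e^{2(\rho,y)}\bigwedge_j\zeta^j\wedge\bigwedge_\ell\chi_\ell.$$
The Maurer–Cartan equation gives
$$\begin{aligned}\omega&=\sum_jdx^j\wedge q^j+\sum_\ell(x,\alpha_\ell)\,b_\ell\wedge a_\ell\\&=\frac i2\sum_{j,k}\big((g'')^{-1}\big)_{jk}\,\zeta^j\wedge\bar\zeta^k+\frac i2\sum_\ell(x,\alpha_\ell)\,\chi_\ell\wedge\bar\chi_\ell.\end{aligned}$$
This is a positive $(1,1)$-form. Also $d\phi+i\theta=\sum_j x^j\zeta^j$ has type $(1,0)$, so $e^{-\phi}$ is a polarized section.

Finally, ${\rm vol}_X=\pm\bigwedge q^j\wedge\bigwedge b_\ell$. In orthonormal coordinates we obtain
$$\varepsilon=(2\pi)^{-d}P\,du\,dx,\qquad|\Omega\wedge\overline\Omega|=2^de^{4(\rho,y)}\det g''\,du\,dx,$$
$$|\Omega\wedge{\rm vol}_X|=e^{2(\rho,y)}\det g''\,du\,dx.$$
These give (3) and (4). ∎

For $k=1,2$, define
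$$I_k(g,s)=\Big(\frac k{2\pi}\Big)^{r/2}\int_{\mathfrak a_+}e^{-kD_g(s,x)}\sqrt{\frac{P(x)}{P(s)}}\,d\nu_g(x).\tag{5}$$
For $\beta\in\Sigma_0^+$, put $\kappa_\beta=(m_\beta+m_{\beta/2})/2$, where $m_{\beta/2}=0$ if $\beta/2$ is not a root. Define
$$w_\beta(z)=\frac{z^{\kappa_\beta}\,\Gamma(z)\,\Gamma(z+\frac12)}{\Gamma(z+\frac14m_{\beta/2}+\frac12)\,\Gamma(z+\frac14m_{\beta/2}+\frac12m_\beta)},\qquad W(s)=\prod_{\beta\in\Sigma_0^+}w_\beta(s_\beta).$$
By Stirling's formula, $w_\beta(z)\to1$ as $z\to+\infty$. Hence $W$ is bounded above and away from zero on $S$, and $W(s)\to1$ as $\min_j s_j\to\infty$.

**Proposition 2.** *We have $\mathcal H_g=\widehat\bigoplus\mathcal P_\lambda$. The map $T_g$ sends $\mathcal P_\lambda$ onto $E_\lambda$ and multiplies norms by $t_\lambda(g)$, where*
$$t_\lambda(g)^2=W(s)\,\frac{I_1(g,s)^2}{I_2(g,s)},\qquad s=\lambda+\rho.\tag{6}$$

*Proof.* The $U$-finite vectors are dense in $\mathcal H_g$. They are finite sums of matrix coefficients that are right invariant under $M_{\mathbb C}\exp\mathfrak n_{\mathbb C}$. By the Cartan–Helgason theorem they lie in $\bigoplus\mathcal P_\lambda$.

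We have $f_v(ue^y\xi_0)=e^{(\lambda,y)}\langle uv_\lambda,v\rangle$ and $(s,y)-\phi=g(s)-D_g(s,x)$. Let $\Pi$ be the orthogonal projection onto $V_\lambda^K$. By (3), (4) and Schur orthogonality, the spaces $\mathcal P_\lambda$ are mutually orthogonal, and
$$\|f_v\|_g^2=\pi^{(r-d)/2}\,{\rm vol}(U/M)\,e^{2g(s)}\sqrt{P(s)}\,I_2\,\frac{\|v\|^2}{\dim V_\lambda},$$
$$T_gf_v(uK)=(2\pi)^{(r-d)/2}\,{\rm vol}(K/M)\,e^{g(s)}\sqrt{P(s)}\,I_1\,\langle u\Pi v_\lambda,v\rangle.$$
Both are finite by (1). Since ${\rm vol}(U/M)={\rm vol}(X)\,{\rm vol}(K/M)$, a second use of Schur orthogonality gives (6) with $W(s)$ replaced by
$$\widetilde W(s)=(4\pi)^{(r-d)/2}\,{\rm vol}(K/M)\,\|\Pi v_\lambda\|^2\sqrt{P(s)}.$$

It remains to show that $\widetilde W=W$. The standard change of variables from $K/M$ to the opposite nilpotent group $\overline N$ gives
$$\|\Pi v_\lambda\|^2=\frac1{{\rm vol}(K/M)}\int_{K/M}\langle kv_\lambda,v_\lambda\rangle\,dk=\int_{\overline N}e^{-(\lambda+2\rho,H(\bar n))}\,d\bar n,$$
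where $H(\bar n)$ is the Iwasawa projection. This is Harish-Chandra's $c$-function at $s$. The Gindikin–Karpelevich formula [He, Ch. IV, §6], combined with the duplication formula for $\Gamma$, says that it is a constant multiple of $\prod_\beta s_\beta^{-\kappa_\beta}w_\beta(s_\beta)$. Therefore $\widetilde W/W$ is constant.

To find the constant, fix a regular $\lambda$. We have $\langle Zv_\lambda,v_\lambda\rangle=(\lambda,Z)$ for all $Z\in\mathfrak u_{\mathbb C}$. So $|\langle kv_\lambda,v_\lambda\rangle|=1$ forces ${\rm Ad}(k)\lambda=\lambda$, that is, $k\in M$.

For real $a_\ell$, put $A=\sum a_\ell A_\ell$ and $B=\sum a_\ell B_\ell$. Since $(A+B)v_\lambda=0$,
$$2\|Av_\lambda\|^2=\langle[A,B]v_\lambda,v_\lambda\rangle=\sum_\ell(\lambda,\alpha_\ell)a_\ell^2.$$
Thus $\langle e^Av_\lambda,v_\lambda\rangle=1-\frac14\sum(\lambda,\alpha_\ell)a_\ell^2+O(|a|^3)$. Taking $v_{n\lambda}=v_\lambda^{\otimes n}$, Laplace's method gives
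$${\rm vol}(K/M)\,\|\Pi v_{n\lambda}\|^2=\int_{K/M}\langle kv_\lambda,v_\lambda\rangle^n\,dk\sim(4\pi)^{(d-r)/2}P(n\lambda)^{-1/2}.$$
Hence $\widetilde W(n\lambda+\rho)\to1$, and the constant is $1$. ∎

## 4. Proof of Theorem A

By (6), we must solve one nonlinear equation for each $s\in S$. We make $g$ so convex that the equation at $s$ is governed by the shape of $g$ near $s$. We then show that this local shape can make $I_1^2/I_2$ as small or as large as we wish. A fixed point theorem solves all the equations at once.

In this section we use the coordinates $x_j$ and the norm $|x|^2=\sum x_j^2$.

### Local models

Call a smooth function $h$ on $\mathbb R^n$ a *model* if its Hessian lies between two positive multiples of the identity. Put
$$I_k^0(h)=\Big(\frac k{2\pi}\Big)^{n/2}\int_{\mathbb R^n}e^{-kD_h(0,z)}\,d\nu_h(z),\qquad Q(h)=\frac{I_1^0(h)^2}{I_2^0(h)}.$$
We repeatedly use the identity
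$$D_h(0,z)=\int_0^1t\,h''(tz)[z,z]\,dt.\tag{7}$$

**Lemma 3.** *For every $A>1$ there are functions $\eta_0,\eta_1:\mathbb R^r\to\mathbb R$ with the following properties.*

1. *Each $h_i=\frac12|z|^2+\eta_i$ is a model.*
2. *$Q(h_0)<1/A$ and $Q(h_1)>A$.*
3. *Each $\eta_i$ extends holomorphically to a tube $|\operatorname{Im}z|<\delta$, where it is $O(e^{-c|z|^2})$ for some $c>0$.*

*Proof.* First consider one-dimensional models with $h''=1+q$. Here $q\ge0$ will be integrable on $\mathbb R$, and bounded and holomorphic in a strip about $\mathbb R$. Then
$$D_h(0,z)=\frac{z^2}2+\int_0^zt\,q(t)\,dt.$$

*Small values of $Q$.* For $a,b,w>0$, take
$$q(z)=\frac b{aw\sqrt\pi}\Big(e^{-(z-a)^2/w^2}+e^{-(z+a)^2/w^2}\Big).$$
As $w\to0$, we have $D_h(0,z)\to z^2/2+b\,\mathbf 1_{|z|>a}$ almost everywhere. Moreover $D_h(0,z)\ge z^2/2$, and
$$0\le\int(\sqrt{1+q}-1)\le\int\sqrt q=O(\sqrt w).$$
Letting first $w\to0$ and then $b\to\infty$, we get
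$$I_k^0(h)\to\sqrt{k/2\pi}\int_{-a}^ae^{-kz^2/2}\,dz.$$
The resulting limit of $Q(h)$ is $O(a)$ as $a\to0$. So $Q$ takes arbitrarily small values.

*Large values of $Q$.* For $0<\epsilon\le1$, take
$$q(z)=\frac\epsilon{z^2+w^2},\qquad w=e^{-1/\epsilon}.$$
On $[0,1]$ we have $D_h(0,z)=\frac12z^2+\frac\epsilon2\log(1+z^2/w^2)\le2$. Also
$$\int_0^1\sqrt q\ge\sqrt\epsilon\,\log(1/w)=\epsilon^{-1/2}.$$
Hence $I_1^0(h)\to\infty$ as $\epsilon\to0$. Since $D_h\ge0$, we have $I_2^0\le\sqrt2\,I_1^0$. Thus $Q(h)\ge I_1^0(h)/\sqrt2\to\infty$.

*Passage to $\mathbb R^r$.* Fix a $q$ whose model has $Q<1/A$, or one whose model has $Q>A$. Let $\zeta''=q$ with $\zeta(0)=\zeta'(0)=0$, and put
$$\eta(z)=e^{-(z_1^2+\dots+z_r^2)/R^2}\,\zeta(z_1).$$
This has property 3, because $\zeta$ grows at most quadratically in the strip. On the real line $\zeta'$ is bounded and $\zeta(t)=O(|t|)$. So, uniformly on $\mathbb R^r$,
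$$\eta''(z)=e^{-|z|^2/R^2}q(z_1)\,e_1\otimes e_1+O(1/R).$$
For large $R$, the function $h=\frac12|z|^2+\eta$ is therefore a model, with Hessian bounds independent of $R$. Its Hessian converges locally uniformly to ${\rm diag}(1+q(z_1),1,\dots,1)$. By (7) and dominated convergence, $I_k^0(h)$ converges to its one-dimensional value. Taking $R$ large proves the lemma. ∎

### A family of potentials

For $s=\lambda+\rho$ put $Q_s=b_\lambda^2/W(s)$. Choose $A>1$ with $A^{-1}\le Q_s\le A$ for all $s\in S$, and take $\eta_0,\eta_1$ from Lemma 3. For $t\in[0,1]$, put
$$\eta_t=(1-t)\eta_0+t\eta_1,\qquad h_t=\tfrac12|z|^2+\eta_t.$$
Choose $L$ with $2/L\le h_t''\le L/2$ for all $t$. For $N\ge1$ and $\tau\in[0,1]^S$, define
$$\psi_\tau(x)=\frac{N^2}2|x|^2+\sum_{s\in S}\eta_{\tau_s}\big(N(x-s)\big),\qquad G_\tau=g_p+\psi_\tau.$$
The series converges locally uniformly in a complex tube, uniformly in $\tau$. So $\psi_\tau$ is real-analytic. Also $\tau\mapsto\psi_\tau''$ is continuous from the product topology to the topology of locally uniform convergence.

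By Cauchy's estimates, $\eta_t''$ has Gaussian decay, uniformly in $t$. If $s$ is a point of $S$ nearest to $x$, then all other points of $S$ are at distance at least $\frac12$ from $x$. Hence
$$N^{-2}\psi_\tau''(x)=h_{\tau_s}''\big(N(x-s)\big)+o(1)\qquad(N\to\infty),\tag{8}$$
uniformly in $x$ and $\tau$. For large $N$ it follows that
$$N^2/L\le\psi_\tau''\le LN^2.\tag{9}$$

For such $N$, each $G_\tau$ is admissible. Indeed, for any linear form $\ell$, the function $G_\tau-\ell$ is continuous on $[0,\infty)^r$ and tends to $+\infty$ at infinity. Its minimum is not on the boundary, because its one-sided $x_j$-derivative at $x_j=0$ is $-\infty$. So $\nabla G_\tau$ is onto. Condition (1) follows from
$$D_{G_\tau}(s,x)\ge\frac{N^2|x-s|^2}{2L},\qquad\det G_\tau''\le\prod_j\Big(LN^2+\frac{p_j}{x_j}\Big).\tag{10}$$

**Lemma 4.** *As $N\to\infty$, we have $I_k(G_\tau,s)-I_k^0(h_{\tau_s})\to0$, uniformly in $s\in S$ and $\tau\in[0,1]^S$. For fixed large $N$ and fixed $s$, the function $\tau\mapsto I_k(G_\tau,s)$ is continuous in the product topology.*

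*Proof.* Substitute $x=s+z/N$ in (5). The integrand becomes
$$\mathbf 1_{x\in\mathfrak a_+}\;e^{-kD_{G_\tau}(s,x)}\sqrt{P(x)/P(s)}\,\sqrt{\det\big(N^{-2}G_\tau''(x)\big)}.\tag{11}$$
Recall that $s_j\ge\frac12$. On any fixed ball $|z|\le R$ we therefore have $P(x)/P(s)\to1$ and $N^{-2}g_p''(x)\to0$, uniformly in $s$. By (7) and (8), the difference between (11) and the integrand of $I_k^0(h_{\tau_s})$ tends to zero on this ball, uniformly in $z$, $s$ and $\tau$.

For the tails, note that $x_j\le s_j(1+2|z|)$ and that $P$ has nonnegative coefficients. Also $N^2x_j\ge z_j+Ns_j>0$ on the domain of integration. By (10), the function (11) is at most
$$e^{-|z|^2/(2L)}\,(1+2|z|)^d\prod_j\Big(L+\frac{p_j}{|z_j+Ns_j|}\Big)^{1/2}.\tag{12}$$
The integral of the last product over any unit cube is bounded by a constant depending only on $L$ and $p$. So the integral of (12) over $|z|>R$ tends to zero as $R\to\infty$, uniformly in $N$ and $s$. The model integrands also have uniformly small tails. This proves the first assertion.

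The second assertion follows by dominated convergence, because (12) does not depend on $\tau$ and $[0,1]^S$ is metrizable. ∎

### Solving the equations

Put
$$F_s(\tau)=\frac{I_1(G_\tau,s)^2}{I_2(G_\tau,s)}-Q_s.$$
By Lemmas 3 and 4, we can fix $N$ so large that, for every $s$ and $\tau$,
$$\tau_s=0\ \Longrightarrow\ F_s(\tau)<0,\qquad\tau_s=1\ \Longrightarrow\ F_s(\tau)>0.\tag{13}$$

We now use the Poincaré–Miranda argument on the Hilbert cube. The map
$$\tau\longmapsto\Big(\max\big\{0,\min\{1,\tau_s-F_s(\tau)\}\big\}\Big)_{s\in S}$$
is a continuous self-map of the compact convex set $[0,1]^S\subset\mathbb R^S$. By the Schauder–Tychonoff theorem it has a fixed point $\tau$. By (13), no coordinate of $\tau$ equals $0$ or $1$. Hence $F_s(\tau)=0$ for all $s$.

By (6), $t_\lambda(G_\tau)=b_\lambda$ for all $\lambda$. When every $b_\lambda$ equals $1$, the map $T_{G_\tau}$ sends each $\mathcal P_\lambda$ isometrically onto $E_\lambda$, so it is unitary. Equivariance is clear from (4). ∎

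## 5. Proof of Theorem B

The gradient of $g_p$ is clearly onto. Substitute $x_j=s_jz_j$ in (5), and put $n_j=kp_js_j$. This gives
$$I_k(g_p,s)=\int_{(0,\infty)^r}\sqrt{\frac{P(s_1z_1,\dots,s_rz_r)}{P(s)}}\ \prod_j\sqrt{\frac{n_j}{2\pi z_j}}\;e^{-n_j(z_j-1-\log z_j)}\,dz_j.\tag{14}$$
This is finite for all $k>0$ and $s\in\mathfrak a_+$, so $g_p$ is admissible.

For $a\ge0$, the $a$-th moment of the $j$-th measure in (14) is $\gamma_a(n_j)$, where
$$\gamma_a(n)=\frac{e^n\,\Gamma(n+a+\frac12)}{\sqrt{2\pi}\;n^{n+a}}.$$
This function is positive and continuous on $(0,\infty)$, and it tends to $1$ as $n\to\infty$.

**Isomorphism.** Since $P$ has nonnegative coefficients, the quotient under the first square root in (14) is a convex combination $\sum c_\mu(s)z^\mu$ of a fixed finite set of monomials. We have
$$\sum c_\mu z^{\mu/2}\le\Big(\sum c_\mu z^\mu\Big)^{1/2}\le\frac12\Big(1+\sum c_\mu z^\mu\Big).\tag{15}$$
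So $I_k(g_p,s)$ lies between two convex combinations of finitely many products $\prod_j\gamma_{a_j}(n_j)$. For $s\in S$ we have $n_j\ge p_j/2$. Hence these products are bounded above and away from zero, and they tend to $1$ as $\min_j s_j\to\infty$. By (6), the same holds for $t_\lambda(g_p)$. Thus $T_{g_p}$ is a bounded isomorphism.

**Non-unitarity.** Put $\kappa=\kappa_{\beta_1}$ and
$$\Theta(z)=w_{\beta_1}(z)\,\frac{\gamma_\kappa(p_1z)^2}{\gamma_\kappa(2p_1z)}.$$
In rank one, (14) gives $t_\lambda(g_p)^2=\Theta(s_1)$. For $\mathbb HP^n$, where $p=2$ and $s_1=l+n+\frac12$, this agrees with [F, Proposition 3.8] up to a factor independent of $l$.

In higher rank, fix $s_1$ and let $s_2,\dots,s_r\to\infty$. Then $W(s)\to w_{\beta_1}(s_1)$. Write $P=x_1^{2\kappa}P_1$. Every linear factor of $P_1$ involves some $x_j$ with $j\ge2$. So in $P_1(s_1z_1,\dots,s_rz_r)/P_1(s)$, the total weight of the monomials involving $z_1$ tends to zero. Applying (15) to this quotient gives $I_k(g_p,s)\to\gamma_\kappa(kp_1s_1)$. Hence $t_\lambda(g_p)^2\to\Theta(s_1)$.

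Suppose that $t_\lambda(g_p)$ is independent of $\lambda$. In every rank, $\Theta$ is then constant on $\rho_1+\mathbb Z_{\ge0}$. The function $\Theta$ is holomorphic for $\operatorname{Re}z>0$, and by Stirling's formula it is bounded for $\operatorname{Re}z\ge\frac14$. An arithmetic progression violates the Blaschke condition, so $\Theta$ is constant.

But as $z\downarrow0$ we have $w_{\beta_1}(z)\asymp z^{\kappa-1}$ and $\gamma_\kappa(z)\asymp z^{-\kappa}$. Thus $\Theta(z)\asymp1/z$, a contradiction. ∎

## 6. Proof of Theorem C

Write $x=x_1$ and $\kappa=(d-1)/2\ge\frac12$. Suppose that, along a sequence $\hbar\to0$, the number $t_\lambda(g^\hbar)$ is independent of $\lambda$. We show that $g$ is asymptotically conical at the zero section, and then contradict Theorem B.

**Step 1: a differential equation.** With $\sigma=\hbar s$, we have
$$I_k(g^\hbar,s)=\sqrt{\frac k{2\pi\hbar}}\int_0^\infty e^{-kD_g(\sigma,x)/\hbar}\,(x/\sigma)^\kappa\sqrt{g''(x)}\,dx,\tag{16}$$
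where $D_g(\sigma,x)=\int_\sigma^x(\xi-\sigma)g''(\xi)\,d\xi$.

For fixed $x$, the quantity $D_g(\sigma,x)$ increases as $\sigma$ moves away from $x$. So, by (1), the part of (16) outside $[\sigma_1/2,2\sigma_2]$ is exponentially small, uniformly for $\sigma\in[\sigma_1,\sigma_2]\subset(0,\infty)$. Laplace's method gives
$$I_k(g^\hbar,s)=1+\frac\hbar k\,a(\sigma)+O(\hbar^2),$$
locally uniformly in $\sigma$. Here
$$a=\frac{F''}{2FD_2}-\frac{F'D_3}{2FD_2^2}-\frac{D_4}{8D_2^2}+\frac{5D_3^2}{24D_2^3},$$
with amplitude $F=x^\kappa\sqrt{g''}$ and phase derivatives $D_j=(j-1)g^{(j)}$. In terms of $u=1/g''$, this is
$$a(x)=\frac{\kappa(\kappa-1)u}{2x^2}+\frac{\kappa u'}{2x}+\frac{u''}8-\frac{u'^2}{24u}.\tag{17}$$

Stirling's formula gives $W(s)=1+w/s+O(s^{-2})$ for some constant $w$. By (6),
$$t_\lambda(g^\hbar)^2=1+\hbar\Big(\frac32a(\sigma)+\frac w\sigma\Big)+O(\hbar^2).$$
Every positive number is a limit of points of $\hbar S$ along our sequence. So $\frac32a(\sigma)+w/\sigma$ is constant, and $xa(x)$ is an affine function of $x$.

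Put $x=e^t$ and $u=xY(t)^{3/2}$. Then (17) becomes
$$xa(x)=\frac3{16}\,Y^{1/2}\Big(\ddot Y+\big(4\kappa+\tfrac13\big)\dot Y+\tfrac{24\kappa^2-2}9\,Y\Big).$$
Both coefficients in the bracket are positive, and the discriminant is $(16\kappa^2+8\kappa+3)/3>0$. Hence there are $0<c_1<c_2$ and real $\mu,\mu'$ such that
$$(\partial_t+c_1)(\partial_t+c_2)Y=fY^{-1/2},\qquad f(t)=\mu+\mu'e^t.\tag{18}$$
Since $g'$ is onto and $g''\,dx=Y^{-3/2}\,dt$,
$$\int_{-\infty}^0Y^{-3/2}\,dt=\int_0^\infty Y^{-3/2}\,dt=\infty.\tag{19}$$

**Step 2: an integral equation.** Choose $t_0$ so that on $(-\infty,t_0]$ the function $f$ is positive, negative, or identically zero. Put $Z=\dot Y+c_2Y$, so that
$$(e^{c_1t}Z)'=e^{c_1t}fY^{-1/2},\qquad(e^{c_2t}Y)'=e^{c_2t}Z.$$
By (19), no bound $Y\ge\delta e^{-c_it}$ with $\delta>0$ can hold near $-\infty$. In particular, $Z\le0$ cannot hold on a left half-line.

The function $e^{c_1t}Z$ is monotone for $t\le t_0$, so it has a limit at $-\infty$, possibly infinite. We have just excluded a negative limit. A positive limit would give $e^{c_2t}Y(t)\ge\delta\int_{-\infty}^te^{(c_2-c_1)v}\,dv$ near $-\infty$, which is also excluded. So the limit is zero, and $Z$ has the sign of $f$ on $(-\infty,t_0]$.

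It follows that $f$ and $Z$ are positive there. Then $e^{c_2t}Y$ is increasing there, and its limit at $-\infty$ must also be zero. Integrating twice gives, for all $t$,
$$Y(t)=\int_0^\infty E(v)f(t-v)\,Y(t-v)^{-1/2}\,dv,\qquad E(v)=\frac{e^{-c_1v}-e^{-c_2v}}{c_2-c_1}.\tag{20}$$
Since $f>0$ near $-\infty$, either $\mu>0$, or $\mu=0$ and $\mu'>0$.

**Step 3: $Y$ has a positive limit at $-\infty$.** Suppose $\mu>0$. For $t\le t_0$ and $0\le v\le1$ we have $Y(t-v)\le e^{c_2}Y(t)$. So (20) gives $Y(t)\ge\delta Y(t)^{-1/2}$ for some $\delta>0$. Thus $Y$ is bounded away from zero on $(-\infty,t_0]$. By (20) it is then also bounded above there.

Let $Y_-$ and $Y_+$ be its lower and upper limits at $-\infty$, and put $c=\mu\int_0^\infty E$. Equation (20) gives
$$Y_+\le cY_-^{-1/2},\qquad Y_-\ge cY_+^{-1/2}.$$
Hence $Y_+/Y_-\le(Y_+/Y_-)^{1/2}$, so $Y_+=Y_-$.

Suppose instead that $\mu=0$ and $\mu'>0$. Then $f$ and $Z$ are positive on all of $\mathbb R$. The function $\widetilde Y=e^{-2t/3}Y$ satisfies (20) with $f$ replaced by the constant $\mu'$ and $E(v)$ replaced by $e^{-2v/3}E(v)$. The preceding argument now applies on the whole line, with the infimum and supremum in place of $Y_\mp$. It shows that $\widetilde Y$ is constant. This contradicts the divergence of the second integral in (19).

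So $\mu>0$, and $xg''(x)=Y^{-3/2}$ tends to some $p\in(0,\infty)$ as $x\downarrow0$.

**Step 4: the conical limit.** Fix $s\in S$. As $\hbar\to0$, we have $(g^\hbar)''(x)=\hbar g''(\hbar x)\to p/x$ locally uniformly. On $0<x\le1/\hbar$, this Hessian lies between two fixed positive multiples of $1/x$. By dominated convergence, the part of the integral (5) for $g^\hbar$ over this range tends to $I_k(g_p,s)$.

The remaining part corresponds to $x\ge1$ in (16). For $\hbar s\le\frac12$ we have there
$$D_g(\hbar s,x)\ge D_g(\tfrac12,x)\ge D_g(\tfrac12,1)>0.$$
By (1), this part is $O(\hbar^{-\kappa-1/2}e^{-\delta/\hbar})$ for some $\delta>0$.

Thus $t_\lambda(g^\hbar)\to t_\lambda(g_p)$ for each $\lambda$. It follows that $t_\lambda(g_p)$ is independent of $\lambda$, contradicting Theorem B. ∎
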